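\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\bar}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{On the Grading Operator and the Hodge Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be the local deformation space of a polarized Calabi-Yau
manifold. Its period map realizes $U$ as a horizontal slice of a
classifying space $D=G/V$ of polarized Hodge structures, that is, as a
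complex submanifold tangent to the horizontal distribution. The space $D$
fibers over the symmetric space $D_1=G/K$, where $K\supset V$ is a maximal
compact subgroup. Lu~\cite{Lu} used the projection $\pi:D\to D_1$ to put a
negatively curved K\"ahler metric, the Hodge metric, on every horizontal
slice. In this paper we derive his results by differentiating one
matrix-valued function.

In the first two theorems, the weight $n$ and the Hodge numbers $h^{p,q}$
are arbitrary, and $U$ is any horizontal slice of positive dimension. We
normalize the invariant metric of $D_1$ by the trace form, and put
\[
a=\sum_{p+q=n}\Big(\frac{p-q}{2}\Big)^2h^{p,q}>0 .
\]

\begin{theorem}\label{thm1}
The map $\pi:U\to D_1$ is a pluriharmonic immersion. That is, it is an
immersion, and each real vector field $X$ on $U$ satisfies
\begin{equation}\label{ph}
\nabla_{\pi_*X}\pi_*X+\nabla_{\pi_*JX}\pi_*JX+\pi_*J[X,JX]=0 .
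\end{equation}
Here $\nabla$ is the Levi-Civita connection of $D_1$ and $J$ is the
complex structure of $U$.
\end{theorem}

The main theorem concerns the metric $g$ that $\pi$ induces on $U$. It is
\cite[Theorem 1.2]{Lu}, with explicit constants.

\begin{theorem}\label{thm2}
The metric $g$ is K\"ahler, and for all tangent vectors $u,v$ of type
$(1,0)$,
\begin{equation}\label{main}
R(u,\bar u,v,\bar v)\le-\frac1a\,|g(u,\bar v)|^2 .
\end{equation}
Consequently the holomorphic bisectional curvature is nonpositive, the
holomorphic sectional curvature is at most $-1/a$, and $\Ric\le -g/a$.
\end{theorem}

For completeness we also prove the remaining theorem announced
in~\cite{Lu}.

\begin{theorem}\label{thm3}
Suppose that $n=3$, $h^{3,0}=1$ and $h^{2,1}\ge1$, as for a nonrigid
Calabi-Yau threefold. If $\Gamma\subset G$ is a cocompact lattice, then no
K\"ahler metric on $D$ is $\Gamma$-invariant.
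\end{theorem}

The condition $h^{2,1}\geq 1$ is tacit in~\cite{Lu}. Without it, $D$ is
the unit disc.

Section 2 fixes the notation, and Section 3 contains the key lemma. The
three theorems are proved in Sections 4, 5 and 6, which are independent of
one another.

The idea is to record a Hodge structure by the operator $A$ which equals
$(p-q)/2$ on $H^{p,q}$. On a horizontal slice, $g$ is the pull-back by $A$
of a \emph{constant} indefinite form on a vector space. The first
derivatives of $A$ lie in known eigenspaces of $\operatorname{ad}A$, and
differentiating this fact once locates the second derivatives. The product
rule then shows that $g$ is K\"ahler and that $-R(u,\bar u,v,\bar v)$ is a
sum of two squares. The Cauchy-Schwarz inequality gives~\eqref{main}.

The negativity of the holomorphic sectional curvature in horizontal
directions goes back to Griffiths and Schmid~\cite{GS}; for the
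bisectional curvature see also Peters~\cite{P}. Lu's proof of
Theorem~\ref{thm2} goes through Theorem~\ref{thm1}, the curvature of $G/K$
and root spaces. The simplest earlier proof known to us is that of
Wang~\cite{W}, which applies more generally to flat Higgs bundles. It
starts from Griffiths' theorem that the Hodge bundles form a Higgs bundle
whose Chern connection differs from the flat one by $\theta+\theta^*$. It
then needs the curvature of the endomorphism bundle, the curvature formula
for subbundles, the relation $\theta\wedge\theta=0$ together with the
Jacobi identity, and a separate estimate for nilpotent matrices. The proof
below needs none of these steps. Its inputs are the Hodge-Riemann
relations, the definition of horizontality, and the formula for the
curvature of a K\"ahler metric in normal coordinates.

Several ingredients are borrowed. The operator $A$ is standard in Hodge
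theory and in twistor theory~\cite{BR}. For one-parameter variations,
Grimm and Monnee~\cite{GM} write horizontality as a differential equation
for $A$, and show that the Weil operator solves a sigma model. Section 4
combines this point of view with Cartan's classical embedding of $G/K$.
Eschenburg and Quast~\cite{EQ} obtain K\"ahler immersions into compact Lie
algebras from pluriharmonic maps. The pairing with the grading element is
used in~\cite{BCGT}, where, as in Li~\cite{Li}, sharp bounds for the
holomorphic sectional curvature are found. What we have not found
elsewhere is the computation of the Hodge metric and its curvature from
the ordinary derivatives of $A$. We claim no new method for
Theorem~\ref{thm3}. It has been generalized by Carlson and
Toledo~\cite{CT} and by Liu and Shen~\cite{LS}, and Section 6 is an
explicit cocompact case of the averaging argument of~\cite{LS}.

\section{The Classifying Space and the Grading Operator}

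We recall the standard definitions; see~\cite{CMP}. Let $H_{\mathbb R}$ be
a finite-dimensional real vector space with a nondegenerate
$(-1)^n$-symmetric bilinear form $Q$, and let $H$ be its complexification.
A point of $D$ is a decomposition $H=\bigoplus_{p+q=n}H^{p,q}$, with
$\dim H^{p,q}=h^{p,q}$ and $\bar{H^{p,q}}=H^{q,p}$, which satisfies the
Hodge-Riemann relations. These say that
\[
(\phi,\psi)=Q(C\phi,\bar\psi)
\]
is a Hermitian inner product making the $H^{p,q}$ orthogonal, where the
Weil operator $C$ equals $i^{p-q}$ on $H^{p,q}$. Note that $C$ is real and
$C^2=(-1)^n$. The group $G=\Aut(H_{\mathbb R},Q)$ acts transitively on
$D$. We write $\g\subset\End(H)$ for its complexified Lie algebra.

\begin{definition}
The grading operator of a point of $D$ is the endomorphism $A$ of $H$
which equals $(p-q)/2$ on $H^{p,q}$.
\end{definition}

Since $Q$ pairs $H^{p,q}$ only with $H^{q,p}$, we have $A\in\g$. Also
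$\bar A=-A$ and $\tr A^2=a$. Each point of $D$ gives a decomposition
\[
\g=\bigoplus_{r\in\mathbb Z}\g^r,\qquad \g^r=\{X\in\g: [A,X]=rX\},
\qquad \bar{\g^r}=\g^{-r}.
\]
An element $X\in\g^r$ maps $H^{p,q}$ to $H^{p+r,q-r}$, so $CX=(-1)^rXC$.

We represent complex tangent vectors of $D$ and $D_1$ by elements of $\g$,
through the infinitesimal action of $G$. The complex structure of $D$ is
the one in which the filtration $F^p=\bigoplus_{s\ge p}H^{s,n-s}$ varies
holomorphically, so $T^{1,0}D$ is $\bigoplus_{r<0}\g^r$. A $(1,0)$-vector
is horizontal if it maps each $F^p$ into $F^{p-1}$, that is, if it lies in
$\g^{-1}$.

\begin{definition}
A complex submanifold $U\subset D$ is a horizontal slice if
$T^{1,0}U\subset\g^{-1}$ at each of its points.
\end{definition}

The group $K$ is the centralizer in $G$ of the Weil operator of a base
point. Thus $D_1$ is the conjugacy class of that operator, and $\pi$ sends
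a Hodge structure to its Weil operator $C$. The complexified tangent space
of $D_1$ at $C$ is $\bigoplus_{r\text{ odd}}\g^r$. On it, the invariant
metric, extended bilinearly, is $\tr(XY)$, a positive multiple of the
Killing form.

We shall use the Hermitian form
\[
\ip XY=\tr(X\bar Y),\qquad X,Y\in\g ,
\]
which does not depend on the point of $D$.

\begin{lemma}\label{sign}
The spaces $\g^r$ are mutually orthogonal for $\ip\cdot\cdot$. The form is
positive definite on $\g^r$ for odd $r$, and negative definite for even
$r$.
\end{lemma}

\noindent{\bf Proof:}
Let $X\in\g^r$ and $Y\in\g^s$. Then $X\bar Y$ shifts $p$ by $r-s$, so it
is traceless unless $r=s$. Moreover,
\[
(X\phi,\psi)=(-1)^rQ(XC\phi,\bar\psi)
=(-1)^{r+1}Q(C\phi,X\bar\psi)=(-1)^{r+1}(\phi,\bar X\psi).
\]
Hence the adjoint of $X$ is $X^*=(-1)^{r+1}\bar X$, and
$\ip XX=(-1)^{r+1}\tr(XX^*)$.
\qed

\section{The Derivatives of the Grading Operator}

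Let $z^1,\dots,z^m$ be any holomorphic coordinates on a horizontal slice
$U$. We regard $A$ and $C$ as matrix-valued functions of $z$. The letters
$u,v,w$ denote $(1,0)$-vector fields with constant coefficients, and
subscripts denote ordinary derivatives:
\[
f_u=\pa_uf=\sum_j u^j\frac{\pa f}{\pa z^j},\qquad
f_{\bar u}=\pa_{\bar u}f=\sum_j \bar{u^j}\,\frac{\pa f}{\pa\bar{z^j}} .
\]

The group $G$ acts on $A$ and $C$ by conjugation. So if $X\in\g^{-1}$
represents $u$ at some point, then $A_u=[X,A]=X$ and $C_u=[X,C]=2XC$
there. Thus $A_u$ itself represents $u$, and
\begin{equation}\label{first}
A_u\in\g^{-1},\qquad A_{\bar u}=-\bar{A_u}\in\g^{1},\qquad C_u=2A_uC .
\end{equation}
Since $\pi$ is equivariant, $A_u$ also represents $\pi_*u$. The pull-back
$g$ of the invariant metric is therefore given by
\begin{equation}\label{metric}
g(u,v)=\tr(A_uA_v)=0,\qquad g(u,\bar v)=\ip{A_u}{A_v}.
\end{equation}
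By Lemma~\ref{sign}, $g$ is a positive definite Hermitian metric. In
particular, $\pi|_U$ is an immersion.

\begin{lemma}\label{key}
At every point, $A_{uv}\in\g^{-1}$ and $A_{u\bar v}\in\g^0$.
\end{lemma}

\noindent{\bf Proof:}
Differentiating $[A,A_u]=-A_u$ and $[A,A_{\bar v}]=A_{\bar v}$ gives
\begin{align*}
[A_v,A_u]+[A,A_{uv}]&=-A_{uv},\\
{}[A_{\bar v},A_u]+[A,A_{u\bar v}]&=-A_{u\bar v},\\
{}[A_u,A_{\bar v}]+[A,A_{u\bar v}]&=A_{u\bar v}.
\end{align*}
Symmetrizing the first equation in $u,v$, we get $[A,A_{uv}]=-A_{uv}$.
Adding the other two, we get $[A,A_{u\bar v}]=0$.
\qed

\section{The Pluriharmonicity of the Projection}

\noindent{\bf Proof of Theorem~\ref{thm1}:}
It remains to prove~\eqref{ph}. View $D_1$ as a submanifold of
$\End(H_{\mathbb R})$. Its complex tangent vectors at $C$ are the matrices
$[X,C]=2XC$ with $X\in\bigoplus_{r\text{ odd}}\g^r$. The constant
nondegenerate form $b(S,T)=\frac14(-1)^{n+1}\tr(ST)$ induces the invariant
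metric, because for such $X$ and $Y$,
\[
b(2XC,2YC)=(-1)^n\tr(XYC^2)=\tr(XY).
\]
Hence $\nabla$ is the ordinary derivative followed by $b$-orthogonal
projection to the tangent space.

Tangent vectors anticommute with $C$, and conjugation by $C$ preserves
$b$. So any matrix commuting with $C$ is normal to $D_1$.
By~\eqref{first} and its conjugate $C_{\bar v}=-2A_{\bar v}C$,
\[
C_{u\bar v}=(2A_{u\bar v}-4A_uA_{\bar v})\,C .
\]
Here $A_{u\bar v}$ commutes with $C$ by Lemma~\ref{key}, while $A_u$ and
$A_{\bar v}$ both anticommute with it. Thus $C_{u\bar v}$ is normal to
$D_1$, which is pluriharmonicity.

To write this in the form~\eqref{ph}, let $\nabla^0$ be the flat
connection of the coordinates. We have shown that the symmetric tensor
$\beta(X,Y)=\nabla_{\pi_*X}\pi_*Y-\pi_*\nabla^0_XY$ satisfies
$\beta(u,\bar v)=0$. Since $\nabla^0$ is torsion free and commutes with
$J$, we have $J[X,JX]=-\nabla^0_XX-\nabla^0_{JX}JX$. So the left side
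of~\eqref{ph} is
\[
\beta(X,X)+\beta(JX,JX)=\beta(X-iJX,X+iJX)=0 .
\]
\qed

\section{The Curvature of the Hodge Metric}

Recall that a Hermitian metric is K\"ahler exactly when
$\pa_v\,g(u,\bar w)$ is symmetric in $u$ and $v$. In that case each point
is the center of holomorphic coordinates in which the first derivatives of
the metric vanish at the center, and there
\begin{equation}\label{normal}
R(u,\bar u,v,\bar v)=-\pa_{\bar v}\pa_v\,g(u,\bar u).
\end{equation}

\noindent{\bf Proof of Theorem~\ref{thm2}:}
The matrices $A$ and $A_{u\bar v}$ lie in $\g^0$, which is orthogonal to
$\g^{-1}$. So for all $u,v,w$ we have, identically on the chart,
\begin{equation}\label{orth}
\ip{A_u}{A}=0,\qquad \ip{A_{u\bar v}}{A_w}=0 .
\end{equation}
By~\eqref{metric} and~\eqref{orth},
\begin{equation}\label{dg}
\pa_v\,g(u,\bar w)=\ip{A_{uv}}{A_w}+\ip{A_u}{A_{w\bar v}}
=\ip{A_{uv}}{A_w}.
\end{equation}
This is symmetric in $u$ and $v$, so $g$ is K\"ahler.

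Put $w=u$. Applying $\pa_{\bar v}$ to the first identity in~\eqref{orth}
and $\pa_v$ to the second, we get
\begin{equation}\label{dorth}
\ip{A_{u\bar v}}{A}=-g(u,\bar v),\qquad
\ip{A_{uv\bar v}}{A_u}=-\ip{A_{u\bar v}}{A_{u\bar v}} .
\end{equation}
At the center of normal coordinates, \eqref{normal}, \eqref{dg}
and~\eqref{dorth} give
\begin{align*}
R(u,\bar u,v,\bar v)&=-\ip{A_{uv}}{A_{uv}}-\ip{A_{uv\bar v}}{A_u}\\
&=-\ip{A_{uv}}{A_{uv}}+\ip{A_{u\bar v}}{A_{u\bar v}} .
\end{align*}
By Lemmas~\ref{sign} and~\ref{key}, both terms in the last line are
nonpositive. Since $\ip AA=-a$, the Cauchy-Schwarz inequality in the
negative definite space $\g^0$ gives
\[
\ip{A_{u\bar v}}{A_{u\bar v}}\le-\frac1a\,|\ip{A_{u\bar v}}{A}|^2
=-\frac1a\,|g(u,\bar v)|^2 .
\]
This proves~\eqref{main}. Taking $v=u$ bounds the holomorphic sectional
curvature $R(u,\bar u,u,\bar u)/g(u,\bar u)^2$ by $-1/a$. Summing over $v$
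in a unitary basis gives $\Ric(u,\bar u)\le-g(u,\bar u)/a$.
\qed

\begin{rem}
Since $a\le\frac14n^2\dim H$, the bound $-1/a$ improves the bound
$-1/(n^2\dim H)$ of~\cite{W}. For Calabi-Yau threefolds it equals
$-2/(h^{2,1}+9)$, which is the constant of~\cite{Li}. For other Hodge
numbers, the bound of~\cite{Li} on the holomorphic sectional curvature can
be better than ours.
\end{rem}

\section{On K\"ahler Metrics Invariant under a Lattice}

We now assume the hypotheses of Theorem~\ref{thm3} and fix $x\in D$.

\begin{lemma}\label{triple}
At $x$ there are nonzero $X,Y\in\g^{-1}$ and $Z\in\g^{-2}$ with
\[
[X,Y]=Z,\qquad [Y,\bar Z]=-\bar X,\qquad [\bar Z,X]=-2\bar Y .
\]
\end{lemma}

\noindent{\bf Proof:}
Choose unit vectors $e_1\in H^{3,0}$ and $e_2\in H^{2,1}$, and put
$e_3=\bar{e_2}$, $e_4=\bar{e_1}$. Up to skew-symmetry, their only nonzero
pairings are $Q(e_1,e_4)=i$ and $Q(e_2,e_3)=-i$. Let $E_{jk}$ send $e_k$
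to $e_j$, and kill the other three vectors and the $Q$-orthogonal
complement of all four. Then
\[
X=E_{21}+E_{43},\qquad Y=E_{32},\qquad Z=E_{42}-E_{31}
\]
belong to $\g$ and have the stated degrees. Their conjugates are
\[
\bar X=E_{34}+E_{12},\qquad \bar Y=E_{23},\qquad \bar Z=E_{13}-E_{24},
\]
and the relations follow from $E_{jk}E_{lm}=\delta_{kl}E_{jm}$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm3}:}
Suppose that $D$ has a $\Gamma$-invariant K\"ahler form. Its pull-back
under $G\to D$, $\gamma\mapsto\gamma x$, descends to a closed $2$-form
$\Omega$ on the compact manifold $M=\Gamma\backslash G$. Each $W\in\g$
defines a left-invariant complex vector field on $G$, and hence a vector
field on $M$. If $0\ne W\in\g^r$ with $r<0$, this field projects at every
point of $G$ to a nonzero $(1,0)$-vector of $D$. Thus
$-i\,\Omega(W,\bar W)>0$ on $M$.

Since $G$ is unimodular, Haar measure on $M$ is invariant under right
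translations. So $\int_MWf=0$ for all $W\in\g$ and all smooth functions
$f$. When we expand $d\Omega(X,Y,\bar Z)=0$ and integrate, the three
derivative terms therefore drop out. By Lemma~\ref{triple} we are left
with
\begin{align*}
0&=\int_M\Big(\Omega([X,Y],\bar Z)+\Omega([Y,\bar Z],X)
+\Omega([\bar Z,X],Y)\Big)\\
&=\int_M\Big(\Omega(Z,\bar Z)+\Omega(X,\bar X)+2\,\Omega(Y,\bar Y)\Big).
\end{align*}
After multiplication by $-i$ the last integrand is positive, which is a
contradiction.
\qed

\end{document}
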